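# Exact Instanton Expansion of Two-Dimensional Yang–Mills Theory on the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partition function of two-dimensional Yang–Mills theory on the sphere is written exactly, for SO($N$), Spin($N$), Sp($N$), SU($N$) and U($N$), as a gas of instantons of unit charge. In the weak-coupling phase the $1/N$ series of every multi-instanton sector is shown to be Borel summable, and the Borel sums add up to the exact answer at finite $N$. The double-scaling limit is found for every compact connected simple gauge group of large rank and every discrete theta angle. Exactly four scaling functions occur. The one for Spin($N$) is the symplectic Tracy–Widom distribution.

## I. Introduction

Yang–Mills theory in two dimensions is one of the few gauge theories in which the $1/N$ expansion can be compared with an exact solution. On the sphere it has a large $N$ phase transition at the area $A=\pi^2$ [1]. Below this point the perturbative free energy is elementary, and the remaining area dependence comes from instantons [2,3]. It is natural to ask whether the $1/N$ expansions about the instantons determine the exact theory, and how they depend on the gauge group.

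Gross and Matytsin [3] computed the one-instanton term for U($N$) and found the Painlevé II equation in the double-scaling limit. Crescimanno, Naculich and Schnitzer [4] did the same for SO($N$) and Sp($N$). For Spin($N$) they observed that the one-instanton term cancels, and they left both the leading correction and the double-scaling limit undetermined.

The scaling functions for U($N$), Sp($2n$) and SO($2n$) were later expressed through Tracy–Widom distributions [5], and Liechty [6] put this on a rigorous footing by Riemann–Hilbert methods. Baik and Liu [7] proved a limit theorem for non-intersecting Brownian bridges which amounts to the SU($N$) case. Exact Fredholm determinants built from Hermite functions, containing instantons of all charges, appear in refs. [7,8]. Expansions to all instanton orders have been studied for the one-plaquette model and on the torus [9]. We know of no proof that such an expansion reproduces the theory on the sphere.

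In this paper we evaluate the weak-coupling free energy to all instanton orders. There are three results.

1. For all $N$ and $A$, the partition function is a convergent sum of integrals of elementary functions, with one variable per unit of instanton charge (eqs. (9)–(11)).
2. At weak coupling, each integral equals the Borel sum of its own $1/N$ series (eq. (14)). Instantons of higher charge need no sectors of their own. The leading term of every sector is given in eq. (15), and the Spin($N$) correction in eq. (17).
3. The double-scaling limit is obtained for all global forms of the simple classical groups and all discrete theta angles (eq. (22) and the table ending Section IV).

Our derivation recovers the known limits for SU($N$), SO($N$) and Sp($N$). The Spin($N$) limit could presumably also be extracted from the asymptotics of ref. [6], but we have not found it in the literature.

Several of the tools are borrowed. Contour integrals for Gaussian averages of exponentials go back to Brézin and Hikami [10]. Absorbing bound states by enlarging a contour is a device from the theory of directed polymers [11]. The link between steepest-descent contours and Borel sums is classical [12].

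## II. The Partition Function

We use the normalization of ref. [4], with dimensionless area $A$ and

$$\alpha=\frac{A}{2N},\qquad X=\frac{2\pi^2}{\alpha}=\frac{4\pi^2N}{A}.$$

Put $n=N$ for the unitary groups and $n=\lfloor N/2\rfloor$ otherwise. Weights are vectors in $\mathbb R^n$, with zero sum for $su(N)$. The product of the positive roots is proportional to

$$\Delta(x)=\begin{cases}\prod_{i<j}(x_i-x_j)&\text{for }u(N),\ su(N)\\ \prod_{i<j}(x_i^2-x_j^2)&\text{for }so(2n)\\ \prod_i x_i\prod_{i<j}(x_i^2-x_j^2)&\text{for }so(2n+1),\ sp(2n).\end{cases}$$

With $\rho$ the Weyl vector, the partition function is a sum over the dominant weights in the weight lattice $\Lambda$ of the gauge group $G$,

$$Z=\sum_\lambda\frac{\Delta(\lambda+\rho)^2}{\Delta(\rho)^2}\,e^{-\alpha(|\lambda+\rho|^2-|\rho|^2)}.\tag{1}$$

As a function of $\lambda+\rho$, the summand is Weyl invariant and vanishes on the walls, so the sum may be extended over $\Lambda+\rho$. Poisson summation then gives the instanton representation [2], $Z=Z_{\rm pert}\,\mathcal Z$, where $Z_{\rm pert}\propto e^{\alpha|\rho|^2}A^{-\dim G/2}$ and

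$$\mathcal Z=\sum_{m\in\Lambda^*}e^{2\pi i\,m\cdot\rho}\,w(m),\qquad w(m)=\frac{\int d^nx\,\Delta(x)^2e^{-\alpha|x|^2+2\pi i\,m\cdot x}}{\int d^nx\,\Delta(x)^2e^{-\alpha|x|^2}}.\tag{2}$$

Thus $\ln\mathcal Z$ is the non-perturbative part of the free energy. The dual lattice $\Lambda^*$ is $\mathbb Z^n$ for U($N$), SO($N$) and Sp($N$). For Spin($N$) it is the sublattice with $\sum m_i$ even. For SU($N$) it is the sublattice with $\sum m_i=0$, and the trace of $x$ decouples from $w(m)$. The phase in eq. (2) is $(-1)^{\sum m_i}$ for SO($N$ odd) and U($N$ even), and is 1 in the other cases just listed.

Let $|m|_+$ be the sum of the positive entries of $m$, and $|m|_-$ the same for $-m$. We shall evaluate

$$\mathcal D(\sigma_+,\sigma_-)=\sum_{m\in\mathbb Z^n}\sigma_+^{|m|_+}\sigma_-^{|m|_-}\,w(m).\tag{3}$$

This is an entire function, since $w$ is a polynomial times a Gaussian.

The function $\Delta(x)e^{-\alpha|x|^2/2}$ is a Slater determinant of oscillator states $|j\rangle$ with $j\in J$. In the unitary case $J=\{0,\dots,N-1\}$. Otherwise $J$ consists of the non-negative integers $M-2,M-4,\dots$, where

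$$M=N\ \text{ for }so(N),\qquad M=N+1\ \text{ for }sp(N).$$

Write $2\pi x=\sqrt X\,(c+c^\dagger)$ and represent $c^\dagger$ by multiplication by $i\sqrt X\,u$. Then $|j\rangle\propto u^j$, and normal ordering turns $e^{2\pi irx}$ into

$$(D_rp)(u)=e^{-X(ru+r^2/2)}\,p(u+r).$$

In a Slater determinant, the average of $\prod_ig(x_i)$ is $\det\langle j|g|j'\rangle$. Hence

$$\mathcal D={\det}_J\Big(1+\sum_{r\ge1}P\,(\sigma_+^rD_r+\sigma_-^rD_{-r})\Big),\tag{4}$$

where $P$ keeps the Taylor terms $u^j$ with $j\in J$, and the determinant is taken on their span.

The sum over the charge $r$ can be removed by a suitable choice of contour. Call a contour $\Gamma$ *admissible* if it is an upward-oriented graph ${\rm Re}\,z=h({\rm Im}\,z)$, with $h$ Lipschitz, $h(0)<1$, and $h(\tau)/(1+|\tau|)$ bounded below by a positive constant. Let $\Omega$ be the set of $u$ for which $z=2u+1$ lies to the right of $\Gamma$. Then $\Omega$ contains the origin and lies in ${\rm Re}\,u>-\frac12$. Moreover $\partial\Omega+1$ lies inside $\Omega$, at a positive distance from $\partial\Omega$.

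Consider first the orthogonal and symplectic groups, with $\sigma_\pm=\sigma$. By parity, $D_r$ and $D_{-r}$ contribute equally to eq. (4). On the positively oriented boundary $\partial\Omega$, with measure $dv/2\pi i$, define

$$\mathcal K(u,v)=\sigma\,e^{-X(u+1/2)}\,Q(u+1,v),$$

$$Q(t,v)=\Big(\frac tv\Big)^M\frac{2v}{t^2-v^2}=2\sum_{j\in J}\frac{t^j}{v^{j+1}}+\Big[\frac1{t-v}-\frac{(-1)^M}{t+v}\Big].\tag{5}$$

The two terms split $\mathcal K$ into a finite-rank part and a remainder $\mathcal R$. Both decay exponentially in $u$, uniformly in $v$, so the classical Fredholm theory applies.

The remainder has $\det(1+\mathcal R)=1$. To see this, translate all $k$ contours in ${\rm Tr}\,\mathcal R^k$ to the right by $L$, in small steps and one variable at a time. No pole is crossed, so the trace is unchanged. But the translated integral is $O(e^{-kXL})$, so every trace vanishes.

Now let $p$ be a polynomial and put $F=\sum_{r\ge1}\sigma^rD_rp$. This is entire and decays exponentially in $\Omega$. In $\mathcal RF$, the pole $v=u+1$ lies inside $\Omega$ and the pole $v=-u-1$ lies outside. Hence $\mathcal RF=-\sigma D_1F$. Since $D_1D_r=D_{r+1}$, it follows that

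$$(1+\mathcal R)^{-1}\sigma D_1p=\sum_{r\ge1}\sigma^rD_rp.\tag{6}$$

The finite-rank part of $\mathcal K$ is $2\sigma D_1P$, with $P$ written as a Cauchy integral. Therefore

$$\det(1+\mathcal K)={\det}_J\big(1+2P(1+\mathcal R)^{-1}\sigma D_1\big)=\mathcal D(\sigma,\sigma).$$

Conjugating by $u^{M-1}$, substituting $u=(z-1)/2$ and reversing the orientation, we obtain

$$\mathcal D(\sigma,\sigma)=\det\big(1+(-1)^M\sigma K\big),\qquad K(z,z')=\frac{2\,\psi(z)}{(z+z')(2+z-z')}.\tag{7}$$

Here $K$ acts on $\Gamma$ with measure $dz'/2\pi i$, and $\psi(z)=(1+z)^M(1-z)^{1-M}e^{-Xz/2}$.

In the unitary case we use two contours, the boundaries of $a\Omega$ with $a=\pm1$, and the kernel

$$\mathcal K_{ab}(u,v)=\sigma_a\,e^{-X(au+1/2)}Q(u+a,v),\qquad Q(t,v)=\frac{(t/v)^N}{t-v}=\sum_{j\in J}\frac{t^j}{v^{j+1}}+\frac1{t-v}.$$

The traces of the remainder again vanish, as one sees by translating the two contours in opposite directions. The pole $v=u+a$ lies in $b\Omega$ only if $b=a$. So eq. (6) holds on each contour with $\sigma_a$ and $D_{ar}$, and $\det(1+\mathcal K)$ equals eq. (4). After conjugation by $u^N$, the substitution $u=a(z-1)/2$ turns the kernel into $(-1)^{N+1}\sigma_aK_{ab}$, where

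$$K_{aa}(z,z')=\frac{\psi(z)}{2+z-z'},\qquad K_{a,-a}(z,z')=-\frac{\psi(z)}{z+z'},\qquad\psi(z)=\Big(\frac{1+z}{1-z}\Big)^Ne^{-Xz/2}.\tag{8}$$

The minors of both kernels are Cauchy determinants. For eq. (7) this follows from $(z+z')(2+z-z')=(z+1)^2-(z'-1)^2$. With $f(z)=1-4/z^2$, the $k$th term of the Fredholm series of that kernel is

$$W_k=\frac1{k!}\int_{\Gamma^k}\prod_{i=1}^k\frac{dz_i}{2\pi i}\frac{\psi(z_i)}{2z_i}\ \prod_{i<j}\frac{f(z_i+z_j)}{f(z_i-z_j)}.\tag{9}$$

For eq. (8), the term with $k$ instantons and $l$ anti-instantons is

$$W_{k,l}=\frac1{k!\,l!}\int_{\Gamma^{k+l}}\prod_{i=1}^k\frac{\psi(z_i)\,dz_i}{4\pi i}\prod_{j=1}^l\frac{\psi(z'_j)\,dz'_j}{4\pi i}\ \frac{\prod_{i,j}f(z_i+z'_j)}{\prod_{i<j}f(z_i-z_j)\prod_{i<j}f(z'_i-z'_j)}.\tag{10}$$

Up to signs these are Taylor coefficients of eq. (3), so they do not depend on the admissible contour. Inserting the lattices and phases of eq. (2), we find for all $N$ and all $A>0$ the absolutely convergent sums

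$$\mathcal Z=\begin{cases}\sum_{k\ge0}W_k&\text{for SO}(N)\\ \sum_{k\ge0}W_{2k}&\text{for Spin}(N)\\ \sum_{k\ge0}(-1)^kW_k&\text{for Sp}(N)\\ \sum_{k\ge0}W_{k,k}&\text{for SU}(N)\\ \sum_{k,l\ge0}W_{k,l}&\text{for U}(N).\end{cases}\tag{11}$$

The $k=1$ terms for SO($N$) and Sp($N$) are the one-instanton integrals of ref. [4], whose variable $t$ is our $u$. Instantons of higher charge appear in eqs. (9) and (10) as bound states, through the poles at $z_i-z_j=\pm2$.

## III. The Weak-Coupling Phase

The natural expansion parameter is slightly shifted from $N$. Define

$$\nu=\begin{cases}N&\text{for }u(N),\ su(N)\\ N-\frac12&\text{for }so(N)\\ N+\frac12&\text{for }sp(N),\end{cases}\qquad y=\frac{4\nu}X=\frac\nu N\,\frac A{\pi^2},\qquad\phi(z)=\ln\frac{1+z}{1-z}-\frac{2z}y.$$

Then $\psi=e^{\nu\phi}$ in the unitary case, and $\psi=\sqrt{1-z^2}\,e^{\nu\phi}$ otherwise. We expand in $1/\nu$ at fixed $y$, with $0<y<1$. The only critical points of $\phi$ are $\pm z_0$, where $z_0=\sqrt{1-y}$, and

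$$S\equiv-\phi(z_0)=\frac{2z_0}y-\ln\frac{1+z_0}{1-z_0}>0,\qquad\phi''(z_0)=\frac{4z_0}{y^2}.\tag{12}$$

In the notation of refs. [3,4], $S=2\gamma(y)/y$.

The steepest-descent contour $\Gamma_*$ through $z_0$ is

$$z=x+\tfrac i2y\theta,\qquad x=\big(1-y\theta\cot\theta-\tfrac14y^2\theta^2\big)^{1/2},\qquad|\theta|<\pi.\tag{13}$$

Indeed, on this curve $(1+z)(1-\bar z)=(y\theta/\sin\theta)\,e^{i\theta}$, so $\phi$ is real. All Taylor coefficients of $x^2$ in $\theta^2$ are positive. Thus $x$ increases from $z_0$ to infinity with $|\theta|$, and $dx/d\theta=O(x^3)$.

The essential point is that $\Gamma_*$ is a graph over an interval of the imaginary axis, so it avoids the bound-state poles. If the slope of a graph between $z$ and $z'$ is at most $\ell$, then $|2+z-z'|\ge2/\sqrt{1+\ell^2}$. Cut $\Gamma_*$ at ${\rm Re}\,z=L\ge2$ and continue it by rays at $\pm45^\circ$. The resulting contour $\Gamma_L$ is admissible, and on it

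$$|z+z'|\ge2z_0,\qquad|2+z-z'|^{-1}\le C(1+|z|+|z'|)^3$$

uniformly in $L$. Since $\psi$ decays exponentially, we may let $L\to\infty$. Equations (9) and (10) therefore hold on $\Gamma_*$ itself, with no residue terms.

Parametrize $\Gamma_*$ by $\phi(z)=-S-\eta^2/2$, with $\eta\in\mathbb R$. Because $z_0$ is the only critical point on $\Gamma_*$ and is non-degenerate, $z(\eta)$ is real-analytic. Because $\phi'\to-2/y$ at infinity, $z$ and $dz/d\eta$ grow at most polynomially. Hence

$$W_k=e^{-k\nu S}\int_{\mathbb R^k}d^k\eta\ e^{-\nu|\eta|^2/2}\,\mathcal A_k(\eta)=e^{-k\nu S}\int_0^\infty dr\ e^{-\nu r}\,r^{k/2-1}\,b_k(r).\tag{14}$$

The amplitude $\mathcal A_k$ is real-analytic, polynomially bounded and independent of $\nu$. The function $b_k(r)$ is a constant times the mean of $\mathcal A_k$ over the sphere of radius $\sqrt{2r}$. That mean is an even analytic function of the radius. So $b_k$ is analytic in a neighborhood of $[0,\infty)$, and it is polynomially bounded on this half-line.

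Write $b_k=\sum_jb_{k,j}r^j$ near the origin. By Watson's lemma, the large $N$ series of $W_k$ is

$$W_k\sim e^{-k\nu S}\sum_{j\ge0}b_{k,j}\,\Gamma(\tfrac k2+j)\,\nu^{-k/2-j}.$$

The Borel transform of this series is $r^{k/2-1}b_k(r)$. It converges near the origin and continues analytically along the whole positive axis, and by eq. (14) its Laplace integral returns $W_k$. The same argument applies to $W_{k,l}$, with $k+l$ variables.

We have shown that *for $0<y<1$ and each finite $N$, every term of eq. (11) is exactly the Borel sum of its $1/\nu$ series, and these Borel sums add up to $\mathcal Z$.* Only integer multiples of the single action $S$ occur. The charge-two instanton, for example, is contained in the Borel sum for two unit instantons.

To find the leading terms, set $z_i=z_0+i\xi_i/\sqrt{\nu\phi''(z_0)}$ and define

$$\omega^2=\frac{y^3}{16\,\nu\,(1-y)^{3/2}}.$$

To leading order, each one-body factor in eq. (9) becomes $\omega\,e^{-\nu S-\xi_i^2/2}d\xi_i/2\pi$, and each pair factor becomes $-\omega^2(\xi_i-\xi_j)^2$. What remains is a Gaussian matrix integral,

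$$c_k=\frac1{k!}\int\prod_i\frac{d\xi_i}{2\pi}e^{-\xi_i^2/2}\prod_{i<j}(\xi_i-\xi_j)^2=(2\pi)^{-k/2}\prod_{j=0}^{k-1}j!\,,$$

as for multi-instantons in matrix models [13]. In eq. (10), each pair of opposite charges contributes $f(2z_0)=-y/(1-y)$. Thus

$$\begin{aligned}W_k&=(-1)^{k(k-1)/2}\,c_k\,\omega^{k^2}\,e^{-k\nu S}\,[1+O(1/\nu)],\\ W_{k,l}&=c_kc_l\Big(\frac{y^2}{16\nu\sqrt{1-y}}\Big)^{(k^2+l^2)/2}\Big(\frac{-y}{1-y}\Big)^{kl}e^{-(k+l)\nu S}\,[1+O(1/\nu)].\end{aligned}\tag{15}$$

We also need a bound uniform in $k$. Fix $L$ so large that ${\rm Re}\,\phi\le-S$ on all of $\Gamma_L$. For $\nu\ge1$ we have $|e^{\nu\phi}|\le e^{-(\nu-1)S}|e^{\phi}|$ there, and the rational factors in eqs. (7) and (8) are bounded. Hadamard's inequality gives

$$|W_k|\le\frac{k^{k/2}}{k!}(Ce^{-\nu S})^k,\qquad|W_{k,l}|\le\frac{(k+l)^{(k+l)/2}}{k!\,l!}(Ce^{-\nu S})^{k+l}.\tag{16}$$

Equations (15) and (16) are uniform for $y$ in compact subsets of $(0,1)$. For large $N$, the logarithm of eq. (11) may therefore be expanded in an absolutely convergent series. Each order is a finite sum of integrals of the form (14), so the statement about Borel sums holds for the free energy as well.

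In particular, for Spin($N$) we have $\ln\mathcal Z=W_2+O(e^{-4\nu S})$. The correction left undetermined in ref. [4] is

$$\ln\mathcal Z=-\frac{y^6}{512\pi\,\nu^2(1-y)^3}\ \exp\Big[-\frac{4\pi^2N}A\,\gamma(y)\Big]\ [1+O(1/N)]\qquad\text{for Spin}(N).\tag{17}$$

## IV. The Double-Scaling Limit

Near the transition, define

$$\epsilon=(2\nu)^{-1/3},\qquad s=(2\nu)^{2/3}\Big(\frac1y-1\Big),\qquad z=\epsilon\zeta.$$

Then, exactly,

$$\nu\phi=\frac{{\rm artanh}\,z-z}{\epsilon^3}-s\zeta=\zeta^3\int_0^1\frac{t^2\,dt}{1-t^2\epsilon^2\zeta^2}-s\zeta.\tag{18}$$

Fix a real $s_0$, and let $s\ge s_0$ and $N$ be large. Constants $C$ may depend on $s_0$. We take $\Gamma$ to be the segment ${\rm Re}\,z=\epsilon$, $|{\rm Im}\,z|\le2$, continued by rays at $\pm45^\circ$. With $x={\rm Re}\,z$,

$${\rm Re\ artanh}\,z=\tfrac12\,{\rm artanh}\frac{2x}{1+|z|^2}.$$

This equals $\epsilon/(1+|z|^2)+O(\epsilon^3)$ on the segment and is at most $x/4$ on the rays. Therefore

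$$|e^{\nu\phi}|\le Ce^{-s-|\zeta|^2/6}\ \text{ on the segment},\qquad|e^{\nu\phi}|\le e^{-s-x/(2\epsilon^3)}\ \text{ on the rays}.\tag{19}$$

In the variable $\zeta$, the rational factors of the kernels (7) and (8), including the Jacobian, are

$$\frac2{(\zeta+\zeta')(2+\epsilon\zeta-\epsilon\zeta')},\qquad\frac\epsilon{2+\epsilon\zeta-\epsilon\zeta'},\qquad-\frac1{\zeta+\zeta'}.$$

They are bounded on $\Gamma$, uniformly in $\epsilon$. By eq. (19), each variable on a ray costs a factor smaller than any power of $\epsilon$, so the rays may be dropped.

On the segment we apply Taylor's theorem in $\epsilon$ at fixed $\zeta$ and $s$. The first bound in eq. (19) holds at all intermediate values of $\epsilon$, and each derivative costs at most a fixed power of $|\zeta|$ and $|\zeta'|$. By eqs. (9), (10) and (18), the integrands of $W_k$ and $W_{k,k}$ are even in $\epsilon$, so there is no linear term. Let $W_k^0$ be the integral at $\epsilon=0$, taken over the whole line ${\rm Re}\,\zeta=1$; the added tails are Gaussian. Hadamard's inequality gives

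$$|W_k-W_k^0|\le\epsilon^2\,\frac{k^{k/2}}{k!}\,(Ce^{-s})^k.\tag{20}$$

The analogous bound, with the combinatorial factor of eq. (16), holds for $W_{k,k}$. For $k\ne l$ the minor vanishes at $\epsilon=0$, and $|W_{k,l}|$ obeys such a bound with $\epsilon$ in place of $\epsilon^2$.

At $\epsilon=0$ only the kernel $e^{\zeta^3/3-s\zeta}/(\zeta+\zeta')$ survives. Writing $1/(\zeta+\zeta')=\int_0^\infty dt\,e^{-t(\zeta+\zeta')}$ shows that its powers have the same traces as those of

$$B_s(t,t')={\rm Ai}(t+t'+s)\quad\text{on }L^2(0,\infty).$$

The determinants of $B_s$ are known [14]. Let $q$ be the solution of $q''=sq+2q^3$ with $q\sim{\rm Ai}(s)$ as $s\to+\infty$, and let $\mu(s)=\int_s^\infty q$. The Tracy–Widom distributions of the Gaussian unitary, orthogonal and symplectic ensembles are

$$\begin{aligned}F_2&=\det(1-B_s^2)=\exp\Big[-\int_s^\infty(t-s)\,q(t)^2\,dt\Big],\\ F_1&=\det(1-B_s)=F_2^{1/2}e^{-\mu/2},\\ F_4&=\tfrac12\big[\det(1-B_s)+\det(1+B_s)\big]=F_2^{1/2}\cosh(\mu/2).\end{aligned}\tag{21}$$

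(Other conventions rescale the argument of $F_4$.) Summing eq. (20) over $k$, we obtain

$$\mathcal Z=O(N^{-2/3}e^{-s})+\begin{cases}F_2(s)&\text{for SU}(N)\\ F_1(s)&\text{for Sp}(N)\\ F_4(s)&\text{for Spin}(N)\\ F_2(s)/F_1(s)&\text{for SO}(N).\end{cases}\tag{22}$$

This holds uniformly for $s\ge s_0$, that is, from zero area through the critical region.

The estimates persist for bounded complex $s$, because the additional factor $e^{C|\zeta|}$ is absorbed by the decay in eq. (19). Derivatives with respect to $s$ therefore converge too. At fixed $s$, the instanton part of the Spin($N$) specific heat is

$$\frac{d^2\ln\mathcal Z}{dA^2}=\frac{(2N)^{4/3}}{\pi^4}\Big[-\frac{q^2}2-\frac{q'}2\tanh\frac\mu2+\frac{q^2}4\,{\rm sech}^2\frac\mu2+O(N^{-2/3})\Big].\tag{23}$$

For SO($N$) and Sp($N$) the leading term in the bracket is $-\frac12q^2\mp\frac12q'$, which is the structure found in ref. [4].

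We turn to the other global forms of the simple groups, with $s$ fixed. The sum (2) splits into classes of $\Lambda^*$ modulo the coroot lattice, labelled by $\pi_1(G)$. A discrete theta angle weights these classes by a character $\chi$. The phase $e^{2\pi im\cdot\rho}$ is constant on each class.

So far we have treated the trivial class and, for $so(N)$, the class $\mathsf v$ of integer vectors with odd sum. The remaining classes consist of vectors $m+\kappa\mathbf 1$, where $m\in\mathbb Z^n$ and $\mathbf 1=(1,\dots,1)$:

- for $sp(2n)$, $\kappa=\frac12$;
- for $so(2n)$, $\kappa=\frac12$, with the parity of $\sum m_i$ fixed;
- for $su(N)$, $\kappa=-j/N$ and $\sum m_i=j$, with $-N/2<j\le N/2$ and $j\neq0$.

These can carry a flux of order $N$, and they need a separate argument. Let $\langle\cdot\rangle$ denote the expectation in the normalized state $\Psi\propto\Delta(x)e^{-\alpha|x|^2/2}$ on the lattice $(\mathbb Z+\delta)^n$. Poisson summation gives

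$$\sum_{m\in\mathbb Z^n}e^{-2\pi i\delta\sum m_i}\,w(m+\kappa\mathbf 1)=\mathcal D(e^{-2\pi i\delta},e^{2\pi i\delta})\,\langle U\rangle,\qquad U=e^{2\pi i\kappa\sum x_i}.\tag{24}$$

The contribution of each class is an average of eq. (24), with phases, over $\delta$. Only $\delta=0,\frac12$ are needed in the orthogonal and symplectic cases. The factor $\mathcal D$ is bounded by the estimates above, so it suffices to bound $\langle U\rangle$.

We first show that, uniformly in $\delta$,

$$\Big\langle\sum_ie^{4\alpha|x_i|}\Big\rangle\le CN.\tag{25}$$

The particle density at a site $x$ is the maximum of $|p(x)|^2e^{-\alpha x^2}$ over polynomials $p$ spanned by $x^j$, $j\in J$, with $\sum_x|p|^2e^{-\alpha x^2}=1$. These have degree less than $N$. Lagrange interpolation at $N$ consecutive sites in $[-N,N]$ gives

$$|p(x)|\le e^{\alpha N^2/2}\,\frac{(2|x|+2N)^{N-1}}{(N-1)!}\le e^{\alpha N^2/2+2|x|+2N}.$$

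Since $\alpha N\to\pi^2/2$, the density is less than $e^{-|x|}$ for $|x|>CN$. The total density is $n$, and eq. (25) follows.

Next introduce the operators $t_i=e^{\alpha x_i+\alpha/2}\,e^{\partial/\partial x_i}$. Acting on $\Psi$, $t_i$ shifts $x_i$ by 1 in $\Delta$ and leaves the Gaussian unchanged. They satisfy

$$t_it_i^\dagger=e^{2\alpha x_i+\alpha},\qquad t_i^\dagger t_i=e^{2\alpha x_i-\alpha}.\tag{26}$$

In the unitary case let $Y=\sum_it_i-N$. The polynomial $\sum_i\Delta(x+e_i)$ is antisymmetric and has leading part $N\Delta$, so it equals $N\Delta$. Thus $Y\Psi=0$ and $YU\Psi=N(e^{2\pi i\kappa}-1)U\Psi$. It follows that

$$N^2|e^{2\pi i\kappa}-1|^2\,|\langle U\rangle|=|\langle Y^2U\rangle|\le\|Y^{\dagger2}\Psi\|.$$

Put $H=[Y,Y^\dagger]=2\sinh\alpha\sum_ie^{2\alpha x_i}$. Commuting the factors of $Y$ to the right gives

$$\|Y^{\dagger2}\Psi\|^2=2\langle H^2\rangle+\langle[[Y,H],Y^\dagger]\rangle=2\langle H^2\rangle+8\sinh^2\!\alpha\,\sinh2\alpha\,\Big\langle\sum_ie^{4\alpha x_i}\Big\rangle.$$

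This is bounded, by the Cauchy–Schwarz inequality and eq. (25). Since $|e^{2\pi i\kappa}-1|\ge4|j|/N$, the class $j$ contributes at most $C/j^2$, uniformly in $N$.

On the other hand, separating the trace of $x$ in $w(m)$ shows that this class contributes exactly

$$e^{2\pi^2j^2/A}\sum_{k-l=j}W_{k,l},$$

which is $O(\epsilon)$ for each fixed $j\ne0$. By dominated convergence, the sum of the absolute values of all these contributions tends to zero.

In the orthogonal and symplectic cases let $Y=\sum_i(t_i+t_i^{-1})-2n$. Antisymmetry under the Weyl group again gives $Y\Psi=0$. For $\kappa=\frac12$, the operator $U$ anticommutes with each $t_i^{\pm1}$, so $YU\Psi=-4nU\Psi$. Hence

$$4n\,|\langle U\rangle|\le\|Y^\dagger\Psi\|=\langle[Y,Y^\dagger]\rangle^{1/2}.$$

By eq. (26), each of the $4n$ one-body commutators in $[Y,Y^\dagger]$ is $O(\alpha)$ times either $e^{\pm2\alpha x_i}$ or a unitary shift. The right side is therefore bounded, by eq. (25), and these classes contribute $O(1/N)$.

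Only the trivial class and the class $\mathsf v$ survive in the limit. For $so(N)$ they contribute $\sum_kW_{2k}$ and $\chi(\mathsf v)\sum_kW_{2k+1}$ respectively. The double-scaling limits are therefore as follows.

| Gauge group | Discrete theta angle | $\lim\mathcal Z$ |
|---|---|---|
| SU($N$)/$\mathbb Z_r$, for any divisor $r$ of $N$ | any | $F_2$ |
| Sp($N$) and Sp($N$)/$\mathbb Z_2$ | any | $F_1$ |
| Spin($N$) and the half-spin groups | any | $F_4$ |
| SO($N$) and SO($2n$)/$\mathbb Z_2$ | $\chi(\mathsf v)=+1$ | $F_2/F_1$ |
| SO($N$) and SO($2n$)/$\mathbb Z_2$ | $\chi(\mathsf v)=-1$ | $F_1$ |

Every compact connected simple Lie group of rank greater than 8 appears in this table.

## V. Conclusions

In the weak-coupling phase on the sphere, the $1/N$ expansions about instantons of unit charge contain the whole theory. Each is Borel summable, and their sum converges to the partition function at finite $N$. The representation (11) also holds at strong coupling, although we have not analyzed its large $N$ behavior there.

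The lack of universality noticed in ref. [4] is limited to four scaling functions. The three families of simply connected groups, Sp($N$), SU($N$) and Spin($N$), give the three Tracy–Widom laws. The groups SO($N$) and Spin($N$) have the same perturbation theory but different scaling functions, while a discrete theta angle turns the scaling function of SO($N$) into that of Sp($N$). A string description of the critical region must therefore be sensitive to the topology of the gauge bundle as well as to the Lie algebra.
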